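\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\BrPic}{\mathsf{BrPic}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Lag}{Lag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Ztwo}{\mathbb{Z}/2\mathbb{Z}}

\begin{document}

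\title[The Brauer-Picard group of $\Rep(E(n))$]
{On the Brauer-Picard group of $\Rep(E(n))$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C_n$ be the category of representations of the Hopf algebra
$E(n)=\wedge k^n\rtimes\Ztwo$. We give a short proof of the theorem of Bontea and
Nikshych that the braided autoequivalences of the Drinfeld center of $\C_n$ form the
group $PSp_{2n}(k)\times\Ztwo$, and that their action on the categorical Lagrangian
Grassmannian is the classical one. We use the semisimple part of the center to show that
an autoequivalence is determined by two invariants, and two-dimensional Azumaya algebras
to realize all values of these invariants. The argument works in every characteristic
other than $2$.
\end{abstract}

\maketitle

\section{Introduction}

The invertible bimodule categories over a finite tensor category $\C$, taken up to
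equivalence, make up its {\em Brauer-Picard group} $\BrPic(\C)$. This group is usually
computed by means of the isomorphism
\begin{equation}
\label{BrPic}
\BrPic(\C)\cong\Aut^{br}(\Z(\C))
\end{equation}
with the group of braided autoequivalences of the Drinfeld center. For fusion categories
\eqref{BrPic} is proved in \cite{ENO}. For finite tensor categories see
\cite[Theorem 4.1]{DN} and \cite{SY}; the latter paper repairs a gap in the earlier
argument and allows any algebraically closed field.

Let $\C_n$, $n\geq1$, be the symmetric category of representations of
$E(n)=\wedge k^n\rtimes\Ztwo$. Bontea and Nikshych \cite{BN} showed, in characteristic
$0$, that
\[
\Aut^{br}(\Z(\C_n))\cong PSp_{2n}(k)\times\Ztwo,
\]
and that this group permutes the copies of $\C_n$ inside $\Z(\C_n)$ as $PSp_{2n}(k)$
permutes the Lagrangian subspaces of $k^{2n}$. Their proof, the only one we know of,
goes through the stabilizer of such a copy \cite{DN,NR}. It depends on the computation of
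the Picard group of $\C_n$ \cite{CC1}, the computation of the second invariant cohomology
of $E(n)$ \cite{BC}, the classification of the $R$-matrices of $E(n)$ \cite{PvO}, and the
uniqueness of the super fiber functor \cite{De}.

We give a proof that needs none of these results and is valid whenever
$\operatorname{char}k\neq2$ (Theorem~\ref{main} and Corollary~\ref{main cor}). Beyond
textbook material, the proof of the theorem quotes only the Morita theorem for Azumaya
algebras in a braided category.

The argument runs as follows. The center has four simple objects: the unit $\be$, an
invertible object $\chi$, and two projective objects $M$ and $\chi\ot M$. A braided
autoequivalence acts projectively on $\Ext^1(\chi,\be)=k^{2n}$, and it either fixes or
interchanges $M$ and $\chi\ot M$. This gives a homomorphism
\[
(\rho,\pi):\Aut^{br}(\Z(\C_n))\to PSp_{2n}(k)\times\Ztwo .
\]
We show that it is bijective using two properties of the extensions
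$0\to\be\to V_a\to\chi\to0$, $a\in k^{2n}$. First, each of them splits {\em uniquely}
after tensoring with $M$. An autoequivalence must respect a unique splitting, and
injectivity follows from this with no cocycle computations. Second, each $V_a$ is an
Azumaya algebra, and the associated autoequivalence interchanges $M$ and $\chi\ot M$ and
acts on $k^{2n}$ as a transvection along $a$. This gives surjectivity. The assertion about
Lagrangian subcategories is then a consequence.

The homomorphism $\rho$, the symplectic form given by the squared braiding, and the
subspace attached to a Lagrangian subcategory are taken from \cite{BN}; we reprove what we
need about them. For $n=1$ the Azumaya algebras $V_a$ are among those studied by Carnovale
and Cuadra in \cite[Lemma 2.1]{CC2}. The autoequivalence associated with an Azumaya algebra
comes from \cite{ENO,DN}. Categories with the same shape as $\Z(\C_n)$, namely an exterior
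algebra block together with a copy of super vector spaces, were studied by Davydov and
Runkel \cite{DR} as analogues of Tambara-Yamagami categories. What we add is the invariant
$\pi$, the injectivity argument, and the computation of the transvections.

Section 2 fixes conventions and lists the standard facts that we use.

Section 3 recalls how an Azumaya algebra produces a braided autoequivalence.

In Section 4 we describe $\Z(\C_n)$ and the braiding of the objects $V_a$.

In Section 5 we prove the theorem.

\section{Preliminaries}

\subsection{Conventions}

The field $k$ is algebraically closed, of characteristic different from $2$. Modules are
finite dimensional, and tensor functors are $k$-linear and exact. Our reference for tensor
categories is \cite{EGNO}. A {\em tensor subcategory} is the essential image of a fully
faithful tensor functor. Braidings are denoted by $\sigma$. Objects $X$ and $Y$
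{\em centralize} each other if $\sigma_{Y,X}\sigma_{X,Y}=\id$. For a braided tensor
category $\B$ we write $\Aut^{br}(\B)$ for the group of its braided autoequivalences modulo
isomorphism of tensor functors.

\subsection{Drinfeld doubles}

Let $H$ be a finite dimensional Hopf algebra. Then $\Z(\Rep(H))=\Rep(D(H))$, where
$D(H)=H^{*\mathrm{cop}}\ot H$ contains both factors as Hopf subalgebras and
\begin{equation}
\label{cross}
hp=p\big(S^{-1}(h_{(3)})\,?\,h_{(1)}\big)\,h_{(2)},\qquad h\in H,\ p\in H^*.
\end{equation}
In terms of dual bases $\{h_j\}$ of $H$ and $\{h^j\}$ of $H^*$, the braiding is
\begin{equation}
\label{braiding}
\sigma(y\ot y')=\sum_j h^jy'\ot h_jy.
\end{equation}
See \cite[IX.4 and XIII.5]{K}.

\subsection{Objects fixed by an autoequivalence}
\label{fixed}

Let $\alpha$ be a braided autoequivalence of $\B$. Let $\B^\alpha$ be the category of pairs
$(X,u)$, where $u:\alpha(X)\xrightarrow{\sim}X$. A morphism $(X,u)\to(X',u')$ is a morphism
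$f:X\to X'$ that is {\em equivariant}, i.e., satisfies $u'\alpha(f)=fu$. This is the
equivariantization of $\B$ by $\mathbb{Z}$. Since $\alpha$ preserves kernels, cokernels,
tensor products, duals and the braiding, $\B^\alpha$ inherits all of these. The forgetful
functor $F:\B^\alpha\to\B$ preserves them, is faithful, and reflects isomorphisms. The maps
$u$ form an isomorphism of tensor functors
\begin{equation}
\label{alphaF}
\alpha\circ F\cong F.
\end{equation}

We call $(X,u)$ a {\em lift} of $X$. The lifts of $\be$ are the objects $\be_\lambda$,
$\lambda\in k^\times$, with $\be_\lambda\ot\be_\nu\cong\be_{\lambda\nu}$. By Schur's lemma,
two lifts of a simple object differ by a tensor factor $\be_\lambda$.

\subsection{Symplectic groups}
\label{symplectic}

For $a,b\in k^{2n}$ put
\[
\beta(a,b)=\sum_{i=1}^n a_ib_{n+i},\qquad \omega(a,b)=\beta(a,b)-\beta(b,a).
\]
The group $Sp_{2n}(k)$ of the form $\omega$ is transitive on the set $\Lag(n,2n)$ of
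Lagrangian subspaces and is generated by the symplectic transvections
\cite[Chapter III]{A}. Every scalar is a square, so every symplectic transvection has the
form
\[
T_a:b\mapsto b+\omega(a,b)\,a,\qquad a\in k^{2n}.
\]
We regard $PSp_{2n}(k)=Sp_{2n}(k)/\{\pm1\}$ as a subgroup of $PGL_{2n}(k)$.

\section{Braided autoequivalences from Azumaya algebras}
\label{Azumaya}

Let $\B=\Rep(D(H))$ and let $A\neq0$ be an algebra in $\B$ with multiplication $\mu$. Put
$\sigma^+_{X,Y}=\sigma_{X,Y}$ and $\sigma^-_{X,Y}=\sigma_{Y,X}^{-1}$. Let $I_\pm(X)$ be the
free right $A$-module $X\ot A$, made into a bimodule by the left action
\[
\lambda^\pm_X=(\id_X\ot\mu)(\sigma^\pm_{A,X}\ot\id_A).
\]
The maps $\id_X\ot\lambda_Y^\pm$ induce isomorphisms
$I_\pm(X)\ot_AI_\pm(Y)\cong I_\pm(X\ot Y)$, so $I_+$ and $I_-$ are tensor functors from $\B$
to the category of $A$-bimodules in $\B$.

The algebra $A$ is {\em Azumaya} if the two maps $A\ot A\to\End_k(A)$ given by
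\begin{equation}
\label{Az}
p\ot q\mapsto\big(y\mapsto p\cdot\mu\sigma(q\ot y)\big),\qquad
p\ot q\mapsto\big(y\mapsto\mu\sigma(y\ot p)\cdot q\big)
\end{equation}
are bijective. In that case {\em $I_+$ and $I_-$ are equivalences}
(\cite[Theorem 3.1]{VZ}; see also \cite[Section 3]{DN}). As in the classical case, the
reason is that an $A$-bimodule is then the same as a module over the matrix algebra
$\End_k(A)$. So there is a tensor autoequivalence $\partial_A$ of $\B$ with an isomorphism
of tensor functors
\[
\phi:I_-\circ\partial_A\xrightarrow{\sim}I_+.
\]
The next lemma is known \cite{ENO,DN}. We include a direct proof.

\begin{lemma}
\label{braided}
The autoequivalence $\partial=\partial_A$ is braided.
\end{lemma}

\begin{proof}
Let $J_{X,Y}:\partial X\ot\partial Y\to\partial(X\ot Y)$ be the tensor structure of
$\partial$. Restricting $\phi_X$ to $\partial X\ot1$ gives a natural monomorphism
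$u_X:\partial X\to X\ot A$. Omitting identity morphisms, we have
\begin{equation}
\label{two}
u_{X\ot Y}J_{X,Y}=\mu\,\sigma_{A,Y}\,(u_X\ot u_Y)
=\mu\,\sigma_{Y\ot A,A}^{-1}\,(u_X\ot u_Y).
\end{equation}
The first equality holds because $\phi$ is a tensor isomorphism. The second holds because
$\phi_Y$ is a bimodule map, which gives
$\lambda^+_Y(\id_A\ot u_Y)=\mu\,(u_Y\ot\id_A)\,\sigma_{\partial Y,A}^{-1}$. We use the second
expression in \eqref{two} for the pair $(Y,X)$, then the hexagon axioms, and then the first
expression for $(X,Y)$:
\begin{align*}
u_{Y\ot X}J_{Y,X}\,\sigma_{\partial X,\partial Y}
&=\mu\,\sigma^{-1}_{X\ot A,A}\,\sigma_{X\ot A,Y\ot A}\,(u_X\ot u_Y)\\
&=\mu\,\sigma_{X,Y}\,\sigma_{A,Y}\,(u_X\ot u_Y)\\
&=\sigma_{X,Y}\,u_{X\ot Y}J_{X,Y}
=u_{Y\ot X}\,\partial(\sigma_{X,Y})\,J_{X,Y}.
\end{align*}
It remains to cancel $u_{Y\ot X}$.
\end{proof}

\section{The Hopf algebra $E(n)$ and its double}

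\subsection{Representations of $E(m)$}

The Hopf algebra $E(m)$ has dimension $2^{m+1}$. It is generated by a grouplike element $c$
and elements $x_1,\dots,x_m$ with
\[
c^2=1,\qquad cx_i=-x_ic,\qquad x_ix_j=-x_jx_i,\qquad\Delta(x_i)=1\ot x_i+x_i\ot c.
\]
The category $\C_m=\Rep(E(m))$ is symmetric, with the braiding of super vector spaces for
the parity defined by $c$. Its simple objects are $\be$ and the one-dimensional module
$\chi$ on which $c=-1$.

For $a\in k^m$ let $V_a$ be the module with basis $v_0,v_1$ and action
\[
cv_0=v_0,\qquad cv_1=-v_1,\qquad x_iv_0=0,\qquad x_iv_1=a_iv_0.
\]
It is an extension $0\to\be\to V_a\to\chi\to0$. Diagonalizing $c$, we see that every
extension of $\chi$ by $\be$ is equivalent to exactly one $V_a$. The Baer sum adds the
off-diagonal matrix entries, so $\Ext^1_{\C_m}(\chi,\be)=k^m$ as a vector space. The objects
$V_a$ and $V_b$ are isomorphic if and only if $ka=kb$.

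\begin{lemma}
\label{generation}
The regular $E(m)$-module is a tensor product of modules $V_a$. Hence every object of
$\C_m$ is the cokernel of a morphism between direct sums of such products.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the standard basis of $k^m$ and let
$P=V_0\ot V_{e_1}\ot\cdots\ot V_{e_m}$. On the product basis of $P$ the element $x_i$ acts,
up to sign, through the factor $V_{e_i}$ alone, where it turns $v_1$ into $v_0$. So $P$ is
generated by $v_0\ot v_1^{\ot m}$ and $v_1\ot v_1^{\ot m}$. These vectors have opposite
$c$-eigenvalues, so their sum generates $P$. Finally, $\dim P=\dim E(m)$.
\end{proof}

\subsection{The center of $\C_n$}

Fix $n\geq1$ and write $H=E(n)$, $D=D(H)$ and $\Z=\Z(\C_n)$. We first derive the usual
presentation of $D$, in order to fix signs.

Let $C\in H^*$ be the character of $\chi$, so that $C^2=\eps$. For $1\leq i\leq n$ define
$x_{n+i}\in H^*$ by writing the action of $h\in H$ on $\chi\ot V_{e_i}$ as
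$\left(\begin{smallmatrix}C(h)&x_{n+i}(h)\\0&\eps(h)\end{smallmatrix}\right)$. Thus
\[
x_{n+i}(c)=0,\qquad x_{n+i}(x_j)=\delta_{ij},\qquad
x_{n+i}(hh')=C(h)x_{n+i}(h')+x_{n+i}(h)\eps(h'),
\]
and $\Delta(x_{n+i})=1\ot x_{n+i}+x_{n+i}\ot C$ in $H^{*\mathrm{cop}}$. These elements
generate $H^*$, by Lemma~\ref{generation}. The elements $Cx_{n+i}+x_{n+i}C$, and then
$x_{n+i}x_{n+j}+x_{n+j}x_{n+i}$, are skew-primitive and vanish on the generators of $H$, so
they are zero. For $p\in H^*$ and $j\leq n$, formula \eqref{cross} reads
\[
cp=p(c\,?\,c)\,c,\qquad x_jp=p(x_jc\,?)+p(c\,?)\,x_j+p(c\,?\,x_j)\,c.
\]
It follows that $D$ is presented by two commuting involutions $c,C$ and elements
$x_1,\dots,x_{2n}$ that anticommute with both of them and satisfy
\begin{equation}
\label{relations}
x_ix_j+x_jx_i=\delta_{|i-j|,\,n}\,(1-cC),\qquad1\leq i,j\leq2n.
\end{equation}

The element $z=cC$ is a central grouplike involution. It defines a $\Ztwo$-grading
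$\Z=\Z_0\oplus\Z_1$, where $z$ acts on the objects of $\Z_j$ by $(-1)^j$. Since
$D/(z-1)=E(2n)$, we have $\Z_0=\C_{2n}$ as a tensor category. Thus $\Z_0$ contains objects
$\chi$ and $V_a$, $a\in k^{2n}$, and
\[
\Ext^1_\Z(\chi,\be)=k^{2n}.
\]

\begin{lemma}
\label{odd}
The category $\Z_1$ is semisimple. It has exactly two simple objects, $M$ and $\chi\ot M$,
both of dimension $2^n$.
\end{lemma}

\begin{proof}
By \eqref{relations}, $D/(z+1)$ is the Clifford algebra of a non-degenerate quadratic form
on the span of $c,x_1,\dots,x_{2n}$. So it is the product of two matrix algebras of size
$2^n$. The product of the vectors of an orthonormal basis is central and acts on the two
simple modules by opposite non-zero scalars. We may take $c$ as one of the basis vectors.
Tensoring with $\chi$ on the left changes the sign of $c$ and leaves the $x_i$ unchanged,
so it interchanges the two simple modules.
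\end{proof}

\begin{lemma}
\label{monodromy}
Let $a,b\in k^{2n}$.
\begin{enumerate}
\item[(i)] The braiding $\sigma_{V_a,V_b}$ is the flip on $v_i\ot v_j$ for $(i,j)\neq(1,1)$,
and
\[
\sigma_{V_a,V_b}(v_1\ot v_1)=-v_1\ot v_1+\beta(a,b)\,v_0\ot v_0.
\]
\item[(ii)] The morphism $\sigma_{V_b,V_a}\sigma_{V_a,V_b}-\id$ is $\omega(a,b)$ times the
composition
\[
V_a\ot V_b\twoheadrightarrow\chi\ot\chi=\be\hookrightarrow V_a\ot V_b.
\]
In particular, $V_a$ and $V_b$ centralize each other if and only if $\omega(a,b)=0$.
\item[(iii)] The objects $\chi$ and $M$ do not centralize each other.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=\sum_{i=1}^nb_{n+i}x_i\in H$. An element $p\in H^*$ acts on $V_b$ by the matrix
$\left(\begin{smallmatrix}p(1)&p(\xi)\\0&p(c)\end{smallmatrix}\right)$. Indeed, this formula
defines a representation of $H^*$ because $\Delta(\xi)=1\ot\xi+\xi\ot c$, and it is correct
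on $C$ and on the $x_{n+i}$. By \eqref{braiding}, for every $Y\in\Z$ and $y\in Y$,
\[
\sigma_{Y,V_b}(y\ot v_0)=v_0\ot y,\qquad
\sigma_{Y,V_b}(y\ot v_1)=v_1\ot cy+v_0\ot\xi y.
\]
This gives (i), and (ii) follows by applying (i) twice. Formula \eqref{braiding} also shows
that $\sigma_{Y,\chi}$ and $\sigma_{\chi,Y}$ are given by the actions of $c$ and $C$ on $Y$.
Their composition is $z$, which equals $-1$ on $M$.
\end{proof}

\section{The group $\Aut^{br}(\Z(\C_n))$}

\subsection{Two invariants of an autoequivalence}

Let $\alpha$ be a braided autoequivalence of $\Z$. It permutes the two non-invertible simple
objects $M$ and $\chi\ot M$. Put $\pi(\alpha)=0$ if it fixes them and $\pi(\alpha)=1$
otherwise.

It also fixes the remaining simple objects $\be$ and $\chi$. A choice of isomorphism
$\eta:\alpha(\chi)\to\chi$ makes $\alpha$ act on $\Ext^1_\Z(\chi,\be)$ by some
$g\in GL_{2n}(k)$, so that $\alpha(V_a)\cong V_{ga}$ as extensions. Rescaling $\eta$
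multiplies $g$ by an arbitrary non-zero scalar. Let $\rho(\alpha)$ be the class of $g$ in
$PGL_{2n}(k)$. This class is determined by its action on lines, that is, by the way $\alpha$
permutes the isomorphism classes of the objects $V_a$. In particular, $\rho$ is a well
defined homomorphism on $\Aut^{br}(\Z)$.

By Lemma~\ref{monodromy}(ii), $g$ preserves orthogonality. Write
$\omega(ga,gb)=\omega(ha,b)$ with $h$ linear. Then $a^\perp\subset(ha)^\perp$, so $ha\in ka$
for every $a$, and $h$ is a scalar. Dividing $g$ by a square root of this scalar makes it
symplectic. We obtain a homomorphism
\begin{equation}
\label{rhopi}
(\rho,\pi):\Aut^{br}(\Z)\to PSp_{2n}(k)\times\Ztwo.
\end{equation}

\subsection{The kernel of $(\rho,\pi)$}

\begin{proposition}
\label{injective}
Homomorphism \eqref{rhopi} is injective.
\end{proposition}

\begin{proof}
Let $\alpha$ be in the kernel and let $F:\Z^\alpha\to\Z$ be as in Section~\ref{fixed}. By
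\eqref{alphaF}, it is enough to find a full monoidal subcategory of $\Z^\alpha$ on which $F$
is an equivalence.

\smallskip
{\em Step 1: the lifts.}
Choose $\eta$ so that $g=1$, and put $\wt\chi=(\chi,\eta)$. Then every $V_a$ has a lift
$\wt V_a$ that fits into an exact sequence in $\Z^\alpha$:
\begin{equation}
\label{lifted}
0\to\be\to\wt V_a\to\wt\chi\to0.
\end{equation}
Take $a,b$ with $\omega(a,b)\neq0$. By Lemma~\ref{monodromy}(ii), the squared braiding minus
the identity is an endomorphism of $\wt V_a\ot\wt V_b$ with coimage $\wt\chi\ot\wt\chi$ and
image $\be$. Hence $\wt\chi\ot\wt\chi\cong\be$.

Since $\pi(\alpha)=0$, the object $M$ has a lift $\wt M$. As $M^*$ is a simple object of
$\Z_1$, we have $\wt M^*\cong\be_\lambda\ot\wt\chi^{\ot j}\ot\wt M$ for some
$\lambda\in k^\times$ and $j\in\{0,1\}$. Replacing $\wt M$ by
$\be_{\sqrt\lambda}\ot\wt M$, we may assume that $\lambda=1$.

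\smallskip
{\em Step 2: the odd part.}
Let $\T_1\subset\Z^\alpha$ be the full subcategory of objects isomorphic to direct sums of
copies of $\wt M$ and $\wt\chi\ot\wt M$. It is closed under cokernels and, by Step~1, under
duality and tensoring with $\wt\chi$. By Lemma~\ref{odd} and Schur's lemma,
$F:\T_1\to\Z_1$ is an equivalence.

\smallskip
{\em Step 3: the even part.}
Define a full subcategory
\[
\T_0=\{Y\in\Z^\alpha\mid Y\ot\wt M\in\T_1\}.
\]
Then $F(\T_0)\subset\Z_0$. Moving $\wt\chi$ by the braiding, we see that
$\T_0\ot\T_1\subset\T_1$. So $\T_0$ contains $\be$ and is closed under tensor products,
direct sums and cokernels.

The functor $F$ is full on $\T_0$. Indeed, let $Y,Y'\in\T_0$ and $f:F(Y)\to F(Y')$. The
morphism $f\ot\id_M$ is equivariant by Step~2. Tensoring with a non-zero object is faithful,
so $f$ is equivariant.

Next, $\wt V_a\in\T_0$ for all $a$. To see this, tensor \eqref{lifted} with $\wt M$:
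\[
0\to\wt M\to\wt V_a\ot\wt M\to\wt\chi\ot\wt M\to0.
\]
By Lemma~\ref{odd}, the underlying sequence in $\Z$ has exactly one section $s$. If $u$ and
$u'$ are the structure maps of the middle and right terms, then $u\,\alpha(s)\,u'^{-1}$ is
also a section. So it equals $s$, and the sequence splits in $\Z^\alpha$.

By Lemma~\ref{generation} with $m=2n$, every object of $\Z_0$ is therefore the cokernel of a
morphism $F(Y)\to F(Y')$ with $Y,Y'\in\T_0$. This morphism is equivariant, so its cokernel
has a lift in $\T_0$. Thus $F:\T_0\to\Z_0$ is an equivalence.

\smallskip
{\em Step 4: products of odd objects.}
Let $N,N'\in\T_1$. By Step~3 there are $Y\in\T_0$ and an isomorphism
$f:F(Y)\to F(N'\ot N^*)$. The adjoint morphism $F(Y\ot N)\to F(N')$ is equivariant by
Step~2. Hence so is $f$, and $N'\ot N^*\cong Y$ lies in $\T_0$. Every object of $\T_1$ is
isomorphic to some $N^*$, so $\T_1\ot\T_1\subset\T_0$.

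It follows that $\T_0\oplus\T_1$ is a monoidal subcategory of $\Z^\alpha$, and $F$ maps it
equivalently onto $\Z$.
\end{proof}

\subsection{The image of $(\rho,\pi)$}

Fix $a\in k^{2n}$. Make $V_a$ into an algebra $A$ with unit $1=v_0$ and generator $t=v_1$ by
setting
\[
t^2=\kappa,\qquad\text{where}\quad2\kappa=\beta(a,a)-1.
\]
The multiplication is a morphism in $\Z$, because it is even and kills
$x_i(t\ot t)=a_i(t\ot1-1\ot t)$.

\begin{proposition}
\label{transvection}
The algebra $A$ is Azumaya, $\rho(\partial_A)$ is the class of the transvection $T_a$, and
$\pi(\partial_A)=1$.
\end{proposition}

\begin{proof}
Let $\ell\in\End_k(A)$ be multiplication by $t$, and define $d\in\End_k(A)$ by $d(1)=0$,
$d(t)=1$. By Lemma~\ref{monodromy}(i), $\mu\sigma(t\ot t)=\beta(a,a)-\kappa=\kappa+1$. So
both operators $\mu\sigma(t\ot-)$ and $\mu\sigma(-\ot t)$ equal $\ell+d$. The image of either
map \eqref{Az} is then spanned by $\id$, $\ell$, $\ell+d$ and $\ell(\ell+d)=\kappa+\ell d$.
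The operators $\id,\ell,d,\ell d$ form a basis of $\End_k(A)$, so $A$ is Azumaya. By
Lemma~\ref{braided}, $\partial_A$ is a braided autoequivalence.

By Lemma~\ref{monodromy}(i), each of the bimodules $I_\pm(V_b)$ is the free right $A$-module
on $v_0,v_1$, with left action determined by $tv_0=v_0t$ and
\[
tv_1+v_1t=
\begin{cases}
\beta(a,b)\,v_0&\text{in }I_+(V_b),\\
\beta(b,a)\,v_0&\text{in }I_-(V_b).
\end{cases}
\]
Put $s=\omega(a,b)$ and $v_1'=v_1+s\,v_0t\in I_+(V_b)$. The vectors $v_0,v_1'$ form another
free basis. Their linear span is a $D$-submodule, on which $D$ acts as on the standard basis
of $V_{b+sa}$. Moreover,
\[
tv_1'+v_1't=\big(\beta(a,b)+2s\kappa\big)v_0=\beta(b+sa,\,a)\,v_0.
\]
Hence $I_+(V_b)\cong I_-(V_{b+sa})$. This means that $\partial_A(V_b)\cong V_{T_ab}$ for all
$b$, which determines $\rho(\partial_A)$.

Suppose that $\pi(\partial_A)=0$, so that there is a bimodule isomorphism
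$I_-(M)\to I_+(M)$. It is a scalar, because the endomorphisms of the right $A$-module
$M\ot A$ form the space
\[
\Hom_\Z(M,\,M\ot A)\cong\Hom_\Z\big(M,\,M\oplus(\chi\ot M)\big)=k.
\]
So the two left actions on $M\ot A$ coincide, i.e., $\sigma_{A,M}=\sigma_{M,A}^{-1}$. Then
$M$ centralizes $A$, and hence its quotient $\chi$. This contradicts
Lemma~\ref{monodromy}(iii).
\end{proof}

\begin{corollary}
\label{surjective}
Homomorphism \eqref{rhopi} is surjective.
\end{corollary}

\begin{proof}
The case $a=0$ of Proposition~\ref{transvection} shows that the image contains the factor
$\Ztwo$. The classes of the $T_a$ generate the other factor.
\end{proof}

\subsection{Lagrangian subcategories}

Let $\mathbb{L}_0(\C_n)$ be the set of tensor subcategories of $\Z$ that are braided
equivalent to $\C_n$. It contains the image of the standard embedding
$X\mapsto(X,\sigma_{-,X})$. For $\L\in\mathbb{L}_0(\C_n)$ put
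\[
U(\L)=\{b\in k^{2n}\mid V_b\in\L\}.
\]

\begin{proposition}
\label{Lagrangian}
The map $U$ is a bijection $\mathbb{L}_0(\C_n)\to\Lag(n,2n)$, and
$U(\alpha(\L))=\rho(\alpha)\,U(\L)$ for all $\alpha\in\Aut^{br}(\Z)$.
\end{proposition}

\begin{proof}
Let $\L$ be the image of a braided embedding $\iota:\C_n\to\Z$. The object $\iota(\chi)$ is
invertible and non-trivial, so it is isomorphic to $\chi$. Being exact and fully faithful,
$\iota$ induces a linear injection of $\Ext^1_{\C_n}(\chi,\be)=k^n$ into $k^{2n}$ with image
$U(\L)$. Since $\L$ is symmetric, this image is isotropic by Lemma~\ref{monodromy}(ii), and
hence Lagrangian.

By Lemma~\ref{generation} with $m=n$, the objects of $\L$ are precisely the cokernels of
morphisms between direct sums of tensor products of the $V_b$, $b\in U(\L)$. So $U$ is
injective. It is equivariant by the definition of $\rho$. Its image is therefore non-empty
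and, by Corollary~\ref{surjective}, stable under $Sp_{2n}(k)$. Hence it is all of
$\Lag(n,2n)$.
\end{proof}

\begin{remark}
An object $(Z,\gamma)$ of $\Z$ centralizes the standard copy of $\C_n$ if and only if
$\gamma_X=\sigma_{Z,X}^{-1}=\sigma_{X,Z}$ for all $X\in\C_n$. So this copy is its own
centralizer, i.e., it is a {\em Lagrangian} subcategory. We have just seen that
$\Aut^{br}(\Z)$ is transitive on $\mathbb{L}_0(\C_n)$, so all members of
$\mathbb{L}_0(\C_n)$ are Lagrangian. Thus $\mathbb{L}_0(\C_n)$ is the categorical Lagrangian
Grassmannian of \cite{BN}.
\end{remark}

\begin{theorem}
\label{main}
For every $n\geq1$, the homomorphism $(\rho,\pi)$ is an isomorphism
\[
\Aut^{br}(\Z(\C_n))\xrightarrow{\sim}PSp_{2n}(k)\times\Ztwo.
\]
Under the bijection $\mathbb{L}_0(\C_n)\cong\Lag(n,2n)$, the first factor acts in the
standard way and the second factor acts trivially.
\end{theorem}

\begin{proof}
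Combine Proposition~\ref{injective}, Corollary~\ref{surjective} and
Proposition~\ref{Lagrangian}.
\end{proof}

Together with \eqref{BrPic}, this determines the Brauer-Picard group.

\begin{corollary}
\label{main cor}
The group $\BrPic(\C_n)$ is isomorphic to $PSp_{2n}(k)\times\Ztwo$.
\end{corollary}

\begin{remark}
In the arXiv version of \cite{BN}, the extension of $PSp_{2n}(k)$ by $\Ztwo$ is split by
writing a symplectic matrix as a product of a block diagonal, a block lower unipotent and a
block upper unipotent matrix. Such a factorization exists only when the upper left block is
invertible, so that step needs a further argument. Here the splitting is provided by $\pi$.
\end{remark}

\end{document}
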